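# Mismatch Capacity and Minimum Energy per Bit in Linear Gaussian Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gaussian channels whose receiver performs nearest neighbor decoding with a wrong channel matrix or impulse response, while the codebook may be chosen freely. We determine the mismatch capacity in the wideband limit for every linear channel with finitely many antennas and finite memory, and for every linear mismatch of this kind. For each number of messages and each energy, the least error probability equals that of a matched scalar Gaussian channel whose power gain $\kappa$ is given by an eigenvalue formula. This yields the minimum energy per bit, a strong converse, and the reliability function at all rates. For memoryless real vector channels of finite bandwidth we give an upper bound at every power $P$. For almost every such channel the mismatch capacity equals $\frac12\log(1+\kappa P)$ for all $P$ below a positive threshold. Per-antenna constraints and unknown fading are also treated. The converses come from a comparison theorem: a matched channel that does at least as well as the mismatched decoder on every antipodal pair of signals does at least as well on every codebook.

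## I. Introduction

Given codewords $x_1,\dots,x_M$ and a function $q$, called the metric, the maximum metric decoder declares the message

$$\hat\jmath=\arg\max_j\, q(x_j,Y). \tag{1}$$

The *mismatch capacity* is the supremum of the rates at which (1) can be made reliable when $q$ is fixed and only the codebook is optimized.

When $q$ is the log-likelihood, this is the Shannon capacity. For other metrics its determination is a long-standing open problem [1]. Csiszár and Körner [2] and Hui [3] obtained a random coding lower bound. Csiszár and Narayan [4] solved the case of binary input and binary output, and showed that this bound is not tight in general. Lapidoth [5] improved on it by multiuser coding. A converse once claimed for all binary-input channels turned out to be false [1], [6].

This paper concerns the channel and decoder

$$Y=Hx+W,\qquad \hat\jmath=\arg\min_j\|Y-\tilde Hx_j\|^2. \tag{2}$$

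Here $W$ is white Gaussian noise, $H$ is a matrix or a linear filter, and $\tilde H$ is the receiver's incorrect version of it. The model covers channel estimation errors, carrier phase errors, and ignored crosstalk or intersymbol interference.

*1) Achievable rates.* Merhav, Kaplan, Lapidoth and Shamai [7] extended the random coding bound to continuous alphabets and evaluated it for Gaussian examples. Ganti, Lapidoth and Telatar [8] studied the wideband limit and gave lower bounds on the mismatch capacity per unit cost. Lapidoth and Shamai [9] analyzed Gaussian codebooks on fading channels, and Huleihel, Salamatian, Merhav and Médard [10] derived achievable rates for (2) with intersymbol interference. These results leave open whether a better codebook could recover the loss.

*2) Converse bounds.* Asadi Kangarshahi and Guillén i Fàbregas [11] and Somekh-Baruch [12], [13] obtained single-letter upper bounds. They construct an auxiliary channel on which the code must also be decodable. The bound in [12] also covers continuous alphabets, with the scalar Gaussian channel as an example. To our knowledge, no matching converse has been published for a general pair $(H,\tilde H)$ in (2), even in the wideband limit.

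Our main contribution is to close this gap in the wideband limit. If the codebook is an antipodal pair $\pm x$, the decoder in (2) sees the signal-to-noise ratio

$$g(x)=\frac{\big(\langle \tilde Hx,Hx\rangle\big)_+^2}{\|\tilde Hx\|^2}, \tag{3}$$

where $a_+=\max(a,0)$ and $g(x)=0$ if $\tilde Hx=0$. We show that this two-codeword quantity governs codebooks of every size. The results are as follows.

1. Under an energy constraint, (2) has exactly the optimal error probability of a matched scalar channel with power gain $\kappa=\sup_x g(x)/\|x\|^2$.
2. At finite bandwidth we bound the mismatch capacity of every memoryless pair $(H,\tilde H)$. The bound is tight below a threshold power, which is positive for almost every real channel with $\kappa>0$. It is tight at all powers when $\tilde H$ has rank one.
3. We find the infinite-bandwidth mismatch capacity under several quadratic constraints, and the minimum energy per bit under symmetric unknown fading.

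We do not determine the finite-bandwidth capacity above the threshold.

The achievability proofs use classical signalling, so the new content lies in the converses. These follow the auxiliary channel approach of [11]–[13]. The main step is to show that an auxiliary channel of the best possible strength always exists. For this we use the measurement by which Fuchs and Caves [14] attained the quantum fidelity.

Section II gives preliminaries, Section III states the results, Section IV proves them, and Section V concludes.

## II. Preliminaries

Logarithms are natural, and the noise has variance one per real dimension. Error probabilities are averaged over equiprobable messages.

### A. Matched Gaussian channels

Let $\xi$ be a standard normal variable with distribution function $\Phi$, and put

$$\epsilon_M(E)=1-\mathbb E\Big[\Phi\Big(\xi+\sqrt{EM/(M-1)}\Big)^{M-1}\Big].$$

This is the maximum likelihood error probability, on the channel $Z=x+W$, of the simplex code

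$$s_j=\sqrt{\frac{EM}{M-1}}\Big(e_j-\frac1M\mathbf 1\Big)\in\mathbb R^M,\qquad j=1,\dots,M. \tag{4}$$

**Lemma 1** (Mulgund [15, Prop. E.1]). *In any dimension, a code for $Z=x+W$ with $M$ words, each of energy at most $E$, has error probability at least $\epsilon_M(E)$.*

We need this recent result only for the closed form at finite $M$. The statements about rates could instead be drawn from the classical converses.

It is classical [16, Ch. 8] that if $M=\lceil e^{RE}\rceil$ and $E\to\infty$, then $\epsilon_M(E)\to0$ for $R<1/2$ and $\epsilon_M(E)\to1$ for $R>1/2$.

**Lemma 2** ([16]–[18]). *Let $Q\succeq0$ be an $n\times n$ matrix. With the constraint $\sum_{t\le N}|x_t|^2\le NP$ on every codeword, the channel $Z_t=Q^{1/2}x_t+W_t$ has the water-filling capacity*

$$C_Q(P)=\max_{K\succeq0,\ \operatorname{tr}K\le P}\ \tfrac12\log\det\big(I+Q^{1/2}KQ^{1/2}\big),$$

*and the error probability tends to one at higher rates. For $n=1$, every lower rate is achieved by codes whose words are permutations of one another.*

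The last assertion follows by quantizing the input and output and using constant composition codes.

### B. Convex functions

**Lemma 3** (Alexandrov [19, Ch. 6]). *Let $f$ be a finite convex function on a Euclidean space. At Lebesgue-almost every point $H$, the function $f$ is differentiable and there are $\delta,b>0$ such that*

$$f(H+\Gamma)\le f(H)+\langle\nabla f(H),\Gamma\rangle+b|\Gamma|^2\qquad\text{for }|\Gamma|\le\delta.$$

### C. Linear Gaussian channels with a mismatched decoder

Time runs over $\mathbb T=\mathbb Z$ or $\mathbb T=\mathbb R$. Inputs are compactly supported elements of $L^2(\mathbb T;\mathbb R^n)$. Let $h$ and $\tilde h$ be $m\times n$ matrices of finite signed measures on $\mathbb T$, supported in $[0,L]$. Write $Hx=h*x$ and $\tilde Hx=\tilde h*x$, and let $H(\omega)$ and $\tilde H(\omega)$ be the frequency responses. When $L=0$ the model is *memoryless*, and $H,\tilde H$ are simply matrices.

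The output is $Y=Hx+W$, where $\langle f,W\rangle$ is centered Gaussian with variance $\|f\|^2$ for each $f\in L^2(\mathbb T;\mathbb R^m)$. The decoder is (1) with

$$q(x,Y)=\langle\tilde Hx,Y\rangle-c(x), \tag{5}$$

and ties go to the smallest index.

**Assumption 1.** *The functional $c$ is shift invariant, and $c(x+x')=c(x)+c(x')$ whenever the supports of $x$ and $x'$ are more than $L$ apart.*

The decoder in (2) has $c(x)=\frac12\|\tilde Hx\|^2$, which satisfies Assumption 1.

The form (5) also allows a wrong noise covariance. Suppose a memoryless channel has gain $A$ and noise covariance $\Sigma$, while the decoder assumes $A'$ and $\Sigma'$. Whitening the output gives (5) with $H=\Sigma^{-1/2}A$ and $\tilde H=\Sigma^{1/2}\Sigma'^{-1}A'$. Complex channels are included through their real representation.

With $g$ as in (3), the *effective gain* is

$$\kappa=\sup_{x\ne0}\frac{g(x)}{\|x\|^2}\le\|H\|^2 .$$

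Maximizing a quadratic in $s$ shows that $g(x)=\sup_{s\ge0}\{\|Hx\|^2-\|Hx-s\tilde Hx\|^2\}$. Exchanging the two suprema and applying Plancherel's theorem gives

$$\kappa=\sup_{s\ge0}\ \sup_\omega\ \lambda_{\max}\Big(H(\omega)^*H(\omega)-\big(H(\omega)-s\tilde H(\omega)\big)^*\big(H(\omega)-s\tilde H(\omega)\big)\Big). \tag{6}$$

In the memoryless case we also use (3) for vectors $v\in\mathbb R^n$. Then $\kappa=\sup_{|v|=1}g(v)$ by (6), and we define

$$\mathcal Q=\{Q\succeq0:\ g(v)\le v^{\mathsf T}Qv\ \text{ for all }v\in\mathbb R^n\}.$$

## III. Main results

Assumption 1 is in force throughout.

### A. The minimum energy per bit

Let $\epsilon^*(M,E)$ be the infimum of the error probability of the decoder (5) over all codes with $M$ words of energy at most $E$. The duration is unrestricted.

**Theorem 1.** *For every $H$ and $\tilde H$, every $M\ge2$ and every $E>0$,*

$$\epsilon^*(M,E)=\epsilon_M(\kappa E).$$

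The known asymptotics of $\epsilon_M$ [16, Ch. 8] now give the following.

**Corollary 1.** *The mismatch capacity per unit energy is $C_0=\kappa/2$ nats, and the minimum energy per bit is $(2\log2)/\kappa$. Let $M=\lceil e^{RE}\rceil$ and $E\to\infty$. If $R>C_0$, then $\epsilon^*(M,E)\to1$. If $0<R<C_0$, then*

$$-\frac1E\log\epsilon^*(M,E)\to\begin{cases}C_0/2-R,& R\le C_0/4,\\[2pt] (\sqrt{C_0}-\sqrt R)^2,& R\ge C_0/4.\end{cases}$$

### B. Finite bandwidth

Let $\mathbb T=\mathbb Z$ and $L=0$. Let $C(P)$ be the mismatch capacity per channel use when each codeword of length $N$ has energy at most $NP$.

The set $\{Q\in\mathcal Q:Q\preceq\kappa I\}$ is compact and contains $\kappa I$. Each of its members has largest eigenvalue $\kappa$. Let $\sigma$ be the minimum of the second largest eigenvalue over this set, with $\sigma=0$ if $n=1$.

**Theorem 2.**

*(a) For every $P>0$, we have $C(P)\le\inf_{Q\in\mathcal Q}C_Q(P)$, and the error probability tends to one at higher rates. In particular, $C(P)=0$ if $\kappa=0$.*

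*(b) If $\kappa>0$, then*

$$C(P)=\tfrac12\log(1+\kappa P)\qquad\text{for }0<P\le\frac1\sigma-\frac1\kappa,$$

*where $1/0=\infty$.*

*(c) If $\tilde H$ has rank one, then $\sigma=0$.*

*(d) For every $\tilde H$ and Lebesgue-almost every $H\in\mathbb R^{m\times n}$, either $\kappa=0$ or $\sigma<\kappa$.*

### C. Several constraints and unknown fading

First let $\mathbb T=\mathbb R$ and $L=0$. Fix matrices $A_1,\dots,A_r\succeq0$ with positive definite sum, and powers $P_1,\dots,P_r>0$. Codewords are supported in $[0,T]$ and satisfy

$$\int_0^Tx(t)^{\mathsf T}A_kx(t)\,dt\le TP_k,\qquad k=1,\dots,r.$$

Per-antenna constraints correspond to $A_k=e_ke_k^{\mathsf T}$.

**Theorem 3.** *The mismatch capacity per unit time equals*

$$\frac12\min\Big\{\sum_k\alpha_kP_k:\ \alpha_k\ge0,\ \sum_k\alpha_kA_k\in\mathcal Q\Big\},$$

*and the strong converse holds. For the single constraint $A_1=I$, the capacity is $\kappa P_1/2$.*

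Next let $\mathbb T=\mathbb Z$ and $L=0$, and let $Y_t=(H+\Theta_t)x_t+W_t$. The matrices $\Theta_t$ are i.i.d., integrable, and distributed as $-\Theta_t$. They are independent of the noise and the message, and neither terminal knows them. The decoder is still (5).

**Theorem 4.** *For this channel,*

$$\tfrac12\epsilon_M(\kappa E)\le\epsilon^*(M,E)\le\epsilon_M(\kappa E).$$

*Hence the minimum energy per bit for vanishing error probability is again $(2\log2)/\kappa$.*

With an optimal decoder, peaky signals also collect the scattered energy of a Ricean channel [20]. Theorem 4 shows that no codebook lets the decoder (5) do so.

### D. Special cases: phase errors and ignored crosstalk

*1) Scalar filters.* For $m=n=1$, let $\theta(\omega)$ be the phase difference between $H(\omega)$ and $\tilde H(\omega)$. Then (6) becomes

$$\kappa=\sup_{\omega:\ \tilde H(\omega)\ne0}|H(\omega)|^2\,(\cos\theta(\omega))_+^2 .$$

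So an error in a nonzero magnitude costs no energy, and only the phase error matters. Likewise, a carrier phase error $|\theta|<\pi/2$ on the complex Gaussian channel multiplies the minimum energy per bit by exactly $1/\cos^2\theta$.

*2) Ignored crosstalk.* Let $\tilde H=I$, and let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $S=(H+H^{\mathsf T})/2$. Then $\kappa=(\mu_1)_+^2$. If $S_+$ is the positive part of $S$, then $v^{\mathsf T}Sv\le|v|\,|S_+v|$. Hence $S_+^2\in\mathcal Q$ and $\sigma\le(\mu_2)_+^2$, which gives the following.

**Corollary 2.** *If $\tilde H=I$ and $\mu_1>0$, then*

$$C(P)=\tfrac12\log(1+\mu_1^2P)\qquad\text{for }0<P\le\frac1{(\mu_2)_+^2}-\frac1{\mu_1^2}.$$

For example, $H=\begin{pmatrix}1&1\\0&1\end{pmatrix}$ has $C(P)=\frac12\log(1+\frac94P)$ for all $P\le32/9$. Its Shannon capacity is strictly larger, since $\|H\|^2=(3+\sqrt5)/2>9/4$.

### E. A comparison theorem

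The converses above all come from the following statement.

**Theorem 5.** *Let $\mathcal X,\mathcal Y,\mathcal Z$ be finite-dimensional Euclidean spaces. Let $H,\tilde H:\mathcal X\to\mathcal Y$ and $B:\mathcal X\to\mathcal Z$ be linear. The following are equivalent.*

*(i) $g(x)\le|Bx|^2$ for all $x\in\mathcal X$.*

*(ii) There is a linear map $\Delta:\mathcal Z\to\mathcal Y$ of operator norm at most one such that*

$$\langle\tilde Hx,(\Delta B-H)x\rangle\ge0\qquad\text{for all }x\in\mathcal X.$$

*(iii) For all $x_1,\dots,x_M\in\mathcal X$ and $c_1,\dots,c_M\in\mathbb R$, there is a randomized decoder for the channel $Z=Bx+W'$ with the following property. It decodes each message correctly with at least the probability that the rule $\arg\max_j\{\langle\tilde Hx_j,Y\rangle-c_j\}$ does on $Y=Hx+W$.*

Condition (i) says that $\langle\tilde Hx,Hx\rangle\le|\tilde Hx|\,|Bx|$. Thus each $x$ separately admits a contraction satisfying the inequality in (ii). The theorem asserts that a single contraction serves for all $x$.

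## IV. Proofs

We prove Theorem 5 first and deduce the other results from it.

### A. Proof of Theorem 5

**(i) implies (ii).** The function

$$(\Delta,K)\mapsto\operatorname{tr}\big(\tilde H^{\mathsf T}(\Delta B-H)K\big)$$

is affine in each argument. Let $\Delta$ range over the contractions, and let $K$ range over the positive semidefinite operators on $\mathcal X$ with trace one. Both sets are compact and convex. By the minimax theorem, it suffices to show that for each such $K$,

$$\operatorname{tr}(\tilde H^{\mathsf T}HK)\le\max_{\|\Delta\|\le1}\operatorname{tr}(\tilde H^{\mathsf T}\Delta BK). \tag{7}$$

Indeed, the minimax theorem then gives one $\Delta$ that works for every $K$. Taking $K$ of rank one gives (ii).

Put

$$U=K^{1/2}\tilde H^{\mathsf T}\tilde HK^{1/2},\qquad V=K^{1/2}B^{\mathsf T}BK^{1/2}.$$

The right side of (7) is the sum of the singular values of $J=BK\tilde H^{\mathsf T}$. The matrix $JJ^{\mathsf T}=(BK^{1/2})U(BK^{1/2})^{\mathsf T}$ has the same nonzero eigenvalues as $U^{1/2}VU^{1/2}$. Therefore

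$$\max_{\|\Delta\|\le1}\operatorname{tr}(\tilde H^{\mathsf T}\Delta BK)=\operatorname{tr}\big[(U^{1/2}VU^{1/2})^{1/2}\big]. \tag{8}$$

This is the fidelity of $U$ and $V$. We evaluate the left side of (7) in the basis of Fuchs and Caves [14]. For $\delta>0$, let $U_\delta=U+\delta I$ and

$$R=U_\delta^{-1/2}\big(U_\delta^{1/2}VU_\delta^{1/2}\big)^{1/2}U_\delta^{-1/2}.$$

Then $R\succeq0$ and $RU_\delta R=V$. Let $(w_i)$ be an orthonormal eigenbasis of $R$, with eigenvalues $\beta_i\ge0$, and set $z_i=K^{1/2}w_i$. We have $K=\sum_iz_iz_i^{\mathsf T}$ and

$$|\tilde Hz_i|^2\le w_i^{\mathsf T}U_\delta w_i,\qquad |Bz_i|^2=w_i^{\mathsf T}Vw_i=\beta_i^2\,w_i^{\mathsf T}U_\delta w_i .$$

Applying (i) to each $z_i$ gives

$$\begin{aligned}
\operatorname{tr}(\tilde H^{\mathsf T}HK)&=\sum_i\langle\tilde Hz_i,Hz_i\rangle\le\sum_i|\tilde Hz_i|\,|Bz_i|\\
&\le\sum_i\beta_i\,w_i^{\mathsf T}U_\delta w_i=\operatorname{tr}(RU_\delta)=\operatorname{tr}\big[(U_\delta^{1/2}VU_\delta^{1/2})^{1/2}\big].
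\end{aligned}$$

Letting $\delta\downarrow0$ and using (8) proves (7).

**(ii) implies (iii).** Let $G=\Delta B$. The receiver of $Z$ draws an independent standard Gaussian vector $W''$ in $\mathcal Y$ and forms

$$Z'=\Delta Z+(I-\Delta\Delta^{\mathsf T})^{1/2}W''.$$

Given message $j$, the vector $Z'$ is distributed as $Gx_j+W$. Let $D_j\subset\mathcal Y$ be the region in which the mismatched rule declares $j$, and define

$$D_j'=D_j+(G-H)x_j .$$

Then

$$\mathbb P(Z'\in D_j'\mid j)=\mathbb P(Hx_j+W\in D_j). \tag{9}$$

We claim that the sets $D_j'$ are disjoint. Suppose $z\in D_j'\cap D_k'$ with $j<k$, and put $d=x_j-x_k$. Then $y_j=z-(G-H)x_j$ lies in $D_j$, and $y_k=z-(G-H)x_k$ lies in $D_k$. Since ties go to the smaller index,

$$\langle\tilde Hd,y_j\rangle\ge c_j-c_k>\langle\tilde Hd,y_k\rangle .$$

But $y_j-y_k=-(G-H)d$, so $\langle\tilde Hd,(G-H)d\rangle<0$. This contradicts (ii).

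The receiver may therefore declare $j$ whenever $Z'\in D_j'$, and (9) gives (iii).

**(iii) implies (i).** Suppose $g(x)>0$, and take $x_1=x$, $x_2=-x$ and $c_1=c_2=0$. The mismatched rule succeeds with probability $\Phi(\sqrt{g(x)})$. No decoder for $Z$ has average success probability above $\Phi(|Bx|)$. Hence $g(x)\le|Bx|^2$. ∎

### B. Proof of Theorem 1

Theorem 5 applies to any finite codebook in the model of Section II-C. Take $\mathcal X$ to be the span of the codewords, $\mathcal Y=H\mathcal X+\tilde H\mathcal X$, and $c_j=c(x_j)$. The metrics depend on the noise only through its coordinates in $\mathcal Y$, which form a standard Gaussian vector.

For the converse, take $B=\sqrt\kappa\,I$ on $\mathcal X$. Condition (i) holds by the definition of $\kappa$. The signals $Bx_j$ have energy at most $\kappa E$, so (iii) and Lemma 1 give $\epsilon^*(M,E)\ge\epsilon_M(\kappa E)$.

If $\kappa=0$, the all-zero code attains the value $\epsilon_M(0)=1-1/M$. Otherwise, fix a pulse $p$ with $\|p\|=1$ and $g(p)>0$. Let $p_1,\dots,p_M$ be shifts of $p$ whose supports are more than $L$ apart. With $s_j$ as in (4), put

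$$x_j=\sum_is_{ji}\,p_i .$$

Each $x_j$ has energy $E$. The vectors $s_j$ are permutations of one another, so $c(x_j)$ does not depend on $j$, by Assumption 1.

The filtered versions of different pulses have disjoint supports. Hence, given message $j$,

$$\zeta_i:=\frac{\langle\tilde Hp_i,Y\rangle}{\|\tilde Hp\|}=\sqrt{g(p)}\,s_{ji}+\xi_i, \tag{10}$$

where the $\xi_i$ are independent standard normal variables. The decoder (5) maximizes $\sum_is_{ki}\zeta_i$ over $k$, which is the maximum likelihood rule for (10). Its error probability is $\epsilon_M(g(p)E)$. Letting $g(p)$ approach $\kappa$ completes the proof. ∎

### C. Proof of Theorem 2

**(a)** Let $Q\in\mathcal Q$. For every input $x$, the Cauchy–Schwarz inequality gives

$$\langle\tilde Hx,Hx\rangle\le\sum_t|\tilde Hx_t|\,|Q^{1/2}x_t|\le\|\tilde Hx\|\,\|Q^{1/2}x\|. \tag{11}$$

So (i) holds when $B$ applies $Q^{1/2}$ to each letter. By (iii), every code does at least as well on the matched channel of Lemma 2, and the claim follows. If $\kappa=0$, then $0\in\mathcal Q$.

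**(b)** Choose $Q\in\mathcal Q$ with largest eigenvalue $\kappa$ and all other eigenvalues at most $\sigma$. When $P+1/\kappa\le1/\sigma$, water-filling uses only the top mode. Part (a) then gives $C(P)\le\frac12\log(1+\kappa P)$.

For achievability, fix a unit vector $v$ with $g(v)>0$. Send $x_t=u_tv$, where $u$ ranges over a scalar code of power at most $P$ whose words are permutations of one another. Both $c(x)$ and $\sum_tu_t^2$ are constant on this code.

As in (10), the decoder (5) is then the maximum likelihood decoder for a scalar channel with power gain $g(v)$. By Lemma 2, every rate below $\frac12\log(1+g(v)P)$ is achievable. Now let $g(v)$ approach $\kappa$.

**(c)** Apply Theorem 5 on $\mathbb R^n$ with $B=\sqrt\kappa\,I$, and put $G=\sqrt\kappa\,\Delta$. Let $\Pi$ be the orthogonal projection onto the range of $\tilde H$. By (ii),

$$\langle\tilde Hv,Hv\rangle\le\langle\tilde Hv,\Pi Gv\rangle\le|\tilde Hv|\,|\Pi Gv| .$$

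Thus $Q=G^{\mathsf T}\Pi G$ belongs to $\mathcal Q$. It satisfies $Q\preceq\kappa I$ and has rank at most one, so $\sigma=0$.

**(d)** Fix $\tilde H$, and give $\mathbb R^{m\times n}$ the Frobenius inner product. Let $\mathcal S$ be the closure of

$$\{0\}\cup\Big\{\frac{\tilde Hv}{|\tilde Hv|}\,v^{\mathsf T}:\ |v|=1,\ \tilde Hv\ne0\Big\}.$$

Every nonzero member of $\mathcal S$ has the form $uv^{\mathsf T}$ with unit vectors $u$ and $v$. As a function of $H$,

$$\sqrt\kappa=f(H):=\max_{A\in\mathcal S}\langle H,A\rangle ,$$

and $f$ is finite and convex.

Let $H$ be a point at which Lemma 3 holds and $\kappa>0$. Any maximizer $A_*\in\mathcal S$ is a subgradient of $f$ at $H$, so $A_*=\nabla f(H)$. Since $\kappa>0$, we can write $A_*=u_*v_*^{\mathsf T}$ with unit vectors $u_*,v_*$.

Put $\eta=\min\{\delta/2,1/(2b)\}$. For $A\in\mathcal S$, take $\Gamma=\eta(A-A_*)$, which has norm at most $\delta$. Then

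$$\langle H+\Gamma,A\rangle\le f(H+\Gamma)\le\sqrt\kappa+\langle A_*,\Gamma\rangle+b|\Gamma|^2 .$$

Rearranging gives

$$\langle H,A\rangle\le\sqrt\kappa-\frac\eta2|A-A_*|^2. \tag{12}$$

Let $\Pi_*=I-v_*v_*^{\mathsf T}$. For a unit vector $v$ with $g(v)>0$, take $A=\tilde Hvv^{\mathsf T}/|\tilde Hv|$. Then $\langle H,A\rangle=\sqrt{g(v)}$ and

$$|A-A_*|\ge|(A-A_*)\Pi_*|=|\Pi_*v| .$$

By (12),

$$g(v)\le\sqrt\kappa\sqrt{g(v)}\le\kappa-\rho|\Pi_*v|^2,\qquad\text{where }\rho=\min\{\kappa,\eta\sqrt\kappa/2\}>0 .$$

The same upper bound holds when $g(v)=0$, because $\rho\le\kappa$. Hence $\kappa I-\rho\Pi_*\in\mathcal Q$, and $\sigma\le\kappa-\rho<\kappa$. ∎

### D. Proof of Theorem 3

Suppose $Q=\sum_k\alpha_kA_k\in\mathcal Q$ with all $\alpha_k\ge0$. Inequality (11) holds with an integral in place of the sum, and every codeword satisfies

$$\|Q^{1/2}x\|^2\le T\sum_k\alpha_kP_k .$$

By Theorem 5 and Lemma 1, the error probability is at least $\epsilon_M(T\sum_k\alpha_kP_k)$. This tends to one at rates above $\frac12\sum_k\alpha_kP_k$.

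For achievability, define on $[0,\infty)^r$ the function

$$F(\pi)=\sup\Big\{\sum_ig(v_i):\ \sum_iv_i^{\mathsf T}A_kv_i\le\pi_k\text{ for all }k\Big\},$$

where the supremum is over finite families of vectors. It is finite because $\sum_kA_k$ is positive definite. It is also nondecreasing, positively homogeneous and superadditive, and therefore concave.

At the interior point $\mathbf P=(P_1,\dots,P_r)$, the function $F$ has a supergradient $\alpha$. Monotonicity gives $\alpha\ge0$. Comparing with $\pi=0$ and $\pi=2\mathbf P$ gives $F(\mathbf P)=\alpha\cdot\mathbf P$, so $F(\pi)\le\alpha\cdot\pi$ for all $\pi$. Taking $\pi_k=v^{\mathsf T}A_kv$ shows that $\sum_k\alpha_kA_k\in\mathcal Q$.

It remains to achieve every rate below $F(\mathbf P)/2$. Fix a family $(v_i)$ that is feasible for $F(\mathbf P)$, omitting any vectors with $g(v_i)=0$. Assign separated subintervals of $[0,T]$ to its members. In the $i$th subinterval, send $v_i$ times a scalar simplex code of energy $T$, built from short separated pulses as in Section IV-B.

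The product of these codes meets all the constraints. The metric is a sum over the subintervals, so the decoder treats each factor separately. By (10), the $i$th factor is reliable at every rate below $g(v_i)/2$. Summing over $i$ and optimizing over the family proves the theorem. ∎

### E. Proof of Theorem 4

Each decoding region $D_j$ is an intersection of half-spaces, so it is convex. Write $\Theta x$ for the sequence $(\Theta_tx_t)$. If both points $Hx_j+W\pm\Theta x_j$ lie in $D_j$, then so does their midpoint. Since $\Theta$ is symmetric,

$$\mathbb P(Hx_j+W\notin D_j)\le2\,\mathbb P(Hx_j+\Theta x_j+W\notin D_j).$$

Averaging over $j$ and applying Theorem 1 gives the lower bound.

For the upper bound we may assume $\kappa>0$. Fix a unit vector $v$ with $g(v)>0$. Use the code of Section IV-B with the pulse $p=N^{-1/2}(v,\dots,v)$ of length $N$, for which $g(p)=g(v)$. The fading adds to (10) the term

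$$\frac{s_{ji}}{|\tilde Hv|}\cdot\frac1N\sum_{t\in\operatorname{supp}p_i}\langle\tilde Hv,\Theta_tv\rangle .$$

By the law of large numbers, this term tends to zero in probability as $N\to\infty$. The boundaries of the decision regions for (10) have Gaussian measure zero, so the error probability tends to $\epsilon_M(g(v)E)$. Let $g(v)$ approach $\kappa$. ∎

## V. Concluding remarks

For general discrete channels, structured codebooks can improve on random coding under a mismatched metric [4], [5]. For linear Gaussian channels under an energy constraint, Theorem 1 rules out any gain over a simplex code built from one well-chosen pulse. The converse uses linearity in two places. Differences of codewords are again inputs, and the constraints on the auxiliary channel can be dualized into a single covariance matrix.

Taking $B=\sqrt\kappa\,I$ in Theorem 5 also gives a way to compute the effective gain of a memoryless pair. The number $\sqrt\kappa$ is the least operator norm of a matrix $G$ such that

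$$\tilde H^{\mathsf T}(G-H)+(G-H)^{\mathsf T}\tilde H\succeq0,$$

which is a semidefinite program. The equivalence of (i) and (ii) can also be viewed as the quadratic case of the sum-of-squares representation of matrix polynomials that are nonnegative on a half-line [21].

The finite-bandwidth problem remains open above the threshold in Theorem 2(b). Complex-linear channels with $\kappa>0$ fall in the exceptional set of Theorem 2(d), because multiplication by $i$ preserves $g$ and so forces $\sigma=\kappa$. For such channels we determine the minimum energy per bit and give an upper bound at every power, but we do not determine the capacity at finite bandwidth in general.
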